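\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Degree estimate for subalgebras via a derivation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, valid over every field, of the sharp lower bound of Makar-Limanov--Yu and Li--Yu for degrees in a two-generator subalgebra of a free associative algebra. It rests on an explicit derivation that kills one of the two generators, and uses neither Malcev--Neumann series nor Bergman's lemmas.
\end{abstract}

\maketitle

\section{Introduction and the main result}

\noindent Let $K$ be a field, and let $f,g\in A=K\langle x_1,\dots,x_k\rangle$ have degrees $m,n>0$. For $P\in K\langle x,y\rangle$, write $w(P)$ for the degree of $P$ when $x$ has weight $m$ and $y$ has weight $n$. Clearly $\deg P(f,g)\le w(P)$. The problem is to bound the cancellation that can occur.

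\medskip

\noindent Makar-Limanov and Yu \cite{MLY} found a sharp bound in characteristic zero, and Li and Yu \cite{LY} extended it to all fields. Both proofs order the free group, pass to its Malcev--Neumann algebra, and put $f$ in a normal form by a lemma of Bergman \cite{B}. In \cite{MLY} a root of $f$ is extracted. In \cite{LY}, $f$ is conjugated into the centralizer of its leading monomial by a transfinite approximation. Both then need a case analysis of the monomials arising from the substitution $x\mapsto t^m$, $y\mapsto t^n+s$.

\medskip

\noindent The proof below has none of these steps. Following the commutative strategy of Shestakov and Umirbaev \cite{SU}, we compare the degree of $P(f,g)$ with the degrees of its partial derivatives (Proposition \ref{key}) and argue by induction. The only outside fact used is that skew Laurent series over a field form a division ring.

\begin{theorem}\label{main}
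Let $K$ be any field, and let $f,g\in A$ satisfy $[f,g]\ne0$. Suppose that neither of $m=\deg f$ and $n=\deg g$ divides the other, and put $\delta=m+n-\deg[f,g]$. Then every nonzero $P\in K\langle x,y\rangle$ satisfies
$$
\deg P(f,g)\ \ge\ w(P)-\delta\left\lfloor\frac{w(P)}{m+n}\right\rfloor\ \ge\ w(P)\,\frac{\deg[f,g]}{m+n}.
$$
\end{theorem}

\noindent Algebraically independent elements do not commute, so this contains \cite[Theorem 1.1]{LY}. The hypothesis made there on leading monomials is not needed. The bound with the integer part is already implicit in \cite{LY}; what is new here is the proof.

\section{Proof of the main result}

\noindent We begin with notation. The length of a word $W$ is $|W|$, and its coefficient in a polynomial $a$ is $a_W$. The highest homogeneous component of $a\in A$ is $\bar a$, and $\deg0=-\infty$.

We need to divide by $f$. Let $L=K(z_{ij}:1\le i\le k,\ j\in\mathbb Z)$ be the field of rational functions in commuting variables $z_{ij}$. Let $D$ be the division ring of series $\sum_{j\le N}c_jt^j$ with $c_j\in L$, where $tz_{ij}=z_{i,j+1}t$ and $K$ is central. The degree in $t$ is additive on products. The homomorphism $x_i\mapsto z_{i0}t$ sends $x_{i_0}\cdots x_{i_r}$ to $z_{i_0,0}\cdots z_{i_r,r}t^{r+1}$, so it is injective and preserves degrees. We regard $A$ as a subring of $D$.

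Let $M$ be the space of possibly infinite sums $\mu=\sum_W\mu_W\otimes W$, over the words $W$ in $x_1,\dots,x_k$, such that $\mu_W\in D$ and
$$
\deg\mu:=\sup_W\,(\deg\mu_W+|W|)<\infty .
$$
It is a $(D,A)$-bimodule under $a(\mu_W\otimes W)b=a\mu_W\otimes Wb$, and it contains $A\otimes_KA$.

\begin{lemma}[\textbf{on products}]\label{prod}
If $S=\sum_i a_i\otimes b_i\in A\otimes A$ and $\mu\in M$, then $\deg\sum_i a_i\mu b_i=\deg S+\deg\mu$.
\end{lemma}

\begin{proof}
Assume $S,\mu\neq0$ and write $S=\sum_V S_V\otimes V$. The coefficient of a word $Z$ in $\sum a_i\mu b_i$ is $\sum_{WV=Z}S_V\mu_W$, which gives ``$\le$''. Let $W_0$ and $V_0$ be shortest words at which $\deg\mu$ and $\deg S$, respectively, are attained. Any other factorization $WV$ of $Z=W_0V_0$ has $|W|<|W_0|$ or $|V|<|V_0|$, so its term has smaller degree than $S_{V_0}\mu_{W_0}$. This gives equality.
\end{proof}

\begin{lemma}[\textbf{on a derivation}]\label{der}
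For every $f\in A\setminus K$ there is a $K$-linear derivation $\partial\colon A\to M$ such that
\begin{enumerate}
\item[(i)] $\partial f=0$, and $\deg\partial a\le\deg a$ for all $a\in A$;
\item[(ii)] if we call $a$ \emph{flat} when $\deg\partial a<\deg a$, then $\bar a$ and $\bar b$ are proportional for any flat $a,b$ of the same degree.
\end{enumerate}
\end{lemma}

\begin{proof}
Derivations kill constants, so we may assume that $f$ has no constant term. Let $\nabla\colon A\to A\otimes A$ be the derivation with $\nabla x_i=1\otimes x_i$. On words it is given by $\nabla W=\sum_{W=UV,\,V\ne1}U\otimes V$. Put
$$
\lambda=\sum_{j\ge0}f^{-j-1}(\nabla f)f^{j},\qquad \partial a=\nabla a-a\lambda+\lambda a .
$$
The $j$th summand of $\lambda$ has degree at most $0$ and involves only words of length greater than $j$. Hence $\lambda\in M$, $\deg\lambda\le0$, and every coefficient $\lambda_U$ has negative degree. Telescoping gives $f\lambda-\lambda f=\nabla f$, and (i) follows.

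Suppose that $\deg a\le N$ and $\deg\partial a<N$, where $N\ge1$, and let $|W|=N$. The coefficient
$$
(\partial a)_W=a_W-a\lambda_W+\sum_{UV=W}\lambda_Ua_V
$$
has negative degree, and so does the last sum. Therefore
\begin{equation}\label{coef}
\deg(a_W-a\lambda_W)<0 .
\end{equation}
Now let $a,b$ be flat of degree $N\ge1$; for constants (ii) is trivial. Choose $W$ of length $N$ with $a_W\ne0$. Then \eqref{coef} gives $\deg\lambda_W=-N$. But \eqref{coef} also applies to $e=b-(b_W/a_W)a$, for which $e_W=0$. So $\deg(e\lambda_W)<0$, that is, $\deg e<N$. This proves (ii).
\end{proof}

\begin{lemma}[\textbf{on commutators}]\label{comm}
With $\partial$ as in Lemma \ref{der}, all $p,q\in A$ satisfy
$$
\deg[p,q]\ \le\ \beta(p,q):=\max\{\deg\partial p+\deg q,\ \deg p+\deg\partial q\}.
$$
\end{lemma}

\begin{proof}
By the Leibniz rule, products of flat elements are flat. So if $a$ and $b$ are flat, then $\bar a\bar b$ and $\bar b\bar a$ are proportional. Their lexicographically greatest words have the same coefficient, hence $\bar a\bar b=\bar b\bar a$.

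Suppose the lemma is false. Choose a counterexample $(p,q)$, with $c=[p,q]$, for which the nonnegative integer $\deg p+\deg q-\deg c$ is least. Since
$$
\deg\partial c\le\beta(p,q)<\deg c\le\deg p+\deg q,
$$
the elements $p$, $q$ and $c$ are flat. In particular, $\bar c$ commutes with $\bar q$.

As $c\neq0$, both $p$ and $q$ are nonconstant. Write $i\deg p=j\deg q$ with $i,j$ coprime positive integers. At least one of $i,j$ is nonzero in $K$. After interchanging $p$ and $q$ if necessary, we may assume that $j$ is. By (ii) there is $\alpha\in K$ such that $r=q^j-\alpha p^i$ has degree less than $j\deg q$. The commutator
$$
[p,r]=\sum_{l=0}^{j-1}q^{l}c\,q^{j-1-l}
$$
has highest component $j\bar q^{\,j-1}\bar c\ne0$. With $h=(j-1)\deg q$, we thus have
$$
\deg[p,r]=\deg c+h,\qquad \deg r<\deg q+h .
$$
The Leibniz rule also gives
\begin{align*}
\deg p+\deg\partial(q^j)&\le\deg p+\deg\partial q+h,\\
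\deg p+\deg\partial(p^i)&\le\deg\partial p+\deg q+h .
\end{align*}
Hence $\beta(p,r)\le\beta(p,q)+h<\deg[p,r]$, and $(p,r)$ is a counterexample. But $\deg p+\deg r-\deg[p,r]<\deg p+\deg q-\deg c$, contrary to our choice.
\end{proof}

\noindent From now on $f$ and $g$ are as in Theorem \ref{main}. For $P\in K\langle x,y\rangle$ and $\ell\in\{x,y\}$, the partial derivative of $P$ with respect to $\ell$ at $(f,g)$ is
$$
\Delta_\ell P=\sum_{U,V}P_{U\ell V}\;U(f,g)\otimes V(f,g)\ \in A\otimes A,
$$
where $U$ and $V$ run over the words in $x,y$.

\begin{proposition}\label{key}
For $\ell\in\{x,y\}$ we have
$$
\deg P(f,g)\ge\deg\Delta_\ell P+w(\ell)-\delta .
$$
\end{proposition}

\begin{proof}
By symmetry we may take $\ell=y$. Let $\partial$ be the derivation of Lemma \ref{der}. Since $\partial f=0$, Lemma \ref{comm} gives $\deg\partial g\ge\deg[f,g]-m=n-\delta$, and the Leibniz rule gives
$$
\partial\bigl(P(f,g)\bigr)=\sum_{U,V}P_{UyV}\;U(f,g)\,(\partial g)\,V(f,g).
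$$
By (i) and Lemma \ref{prod},
\[
\deg P(f,g)\ge\deg\partial\bigl(P(f,g)\bigr)=\deg\Delta_yP+\deg\partial g.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
As $\delta\ge0$, the second inequality is clear. We prove the first by induction on $w(P)$. The hypothesis on $m$ and $n$ enters through the following fact:
\begin{equation}\label{unique}
\text{a word in $x,y$ of weight less than $m+n$ is determined by its weight.}
\end{equation}
Indeed, such a word is a power of $x$ or of $y$. If $im=jn>0$, then $i,j\ge2$, so $im\ge2\max\{m,n\}\ge m+n$.

If $w(P)<m+n$, the words of $P$ have distinct weights by \eqref{unique}, and so $\deg P(f,g)=w(P)$.

Otherwise, take a word of weight $w(P)$ occurring in $P$ and write it as $U_0\ell V_0$, where $\ell$ is a letter and
$$
w(V_0)<m+n\le w(\ell V_0).
$$
Choose a word $Z$ of length $w(V_0)$ occurring in $V_0(f,g)$. The coefficient of $Z$ in $\Delta_\ell P\in M$ is $Q(f,g)$, where
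$$
Q=\sum_{U,V}P_{U\ell V}\,\bigl(V(f,g)\bigr)_Z\;U\ \in K\langle x,y\rangle .
$$
A nonzero summand has $w(V)\ge|Z|=w(V_0)$, and therefore $w(U)\le w(U_0)$. If $U=U_0$, then $w(V)=w(V_0)$, so $V=V_0$ by \eqref{unique}. Thus $U_0$ occurs in $Q$, and
$$
w(Q)=w(U_0)=w(P)-w(\ell V_0)\le w(P)-(m+n).
$$
Since $\deg\Delta_\ell P\ge\deg Q(f,g)+|Z|$, Proposition \ref{key} and the induction hypothesis give
\begin{align*}
\deg P(f,g)&\ge\deg Q(f,g)+w(\ell V_0)-\delta\\
&\ge w(P)-\delta\left(\left\lfloor\frac{w(Q)}{m+n}\right\rfloor+1\right)
\ge w(P)-\delta\left\lfloor\frac{w(P)}{m+n}\right\rfloor.\qedhere
\end{align*}
\end{proof}

\begin{example}[\cite{LY}]
Take $f=x_1^m$, $g=x_1^n+x_2$ and $P=[x,y]^j$. Then $\deg[f,g]=m+1$, $w(P)=j(m+n)$ and $\deg P(f,g)=j(m+1)$. Both inequalities of Theorem \ref{main} are equalities here.
\end{example}

\begin{remark}
The characteristic matters only in Lemma \ref{comm}, where it cannot divide both of two coprime integers. The induction is unaffected by it, because a derivative with values in $A\otimes A$ records the position of the deleted letter. For commuting variables in characteristic $p$, the derivative of $y^p$ vanishes, and Kuroda's recent inequality for that case \cite{K2} has an additional term.
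\end{remark}

\section{Acknowledgements}

\noindent The theorem is due to the authors of \cite{MLY,LY}. The idea of differentiating along a derivation that kills $f$, at a fixed cost in degree per step, comes from \cite{SU} and its simplifications by Kuroda \cite{K1} and V\'en\'ereau \cite{V}. The map $A\to D$ is the skew letterplace embedding of \cite{LL}. Derivatives with values in $A\otimes A$ are standard; see \cite{DL}. The passage from $q$ to $q^j-\alpha p^i$ is a familiar device in work on the Jacobian and Dixmier conjectures, and Klep and Vol\v ci\v c \cite{KV} use a related induction on the valuation of a commutator.

\end{document}
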